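\documentclass[a4paper,11pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
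\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diam}{diam}

\title[Relaxation of non-gradient exclusion: a short proof]{A short proof of the
relaxation to equilibrium of non-gradient exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu and Yang proved the expansion
$\var[P_tu]=C_ut^{-\frac d2}+o(t^{-\frac{d+\delta}2})$ for local functions of the
speed-change exclusion process on $\Zd$. We give a short, self-contained proof, in which
$\delta$ depends only on the dimension and the ellipticity. The variance is split in
Fourier space. High frequencies are removed by a shortened form of the entropy argument of
Janvresse, Landim, Quastel and Yau, and low frequencies are computed with one approximate
eigenvector. The algebraic rate, which previously came from quantitative homogenization
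theory, is obtained by hole filling on the chaos coefficients of the corrector.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A particle system with a conservation law relaxes slowly in infinite volume, because an
excess of particles can only disappear by spreading out. The heat equation suggests that,
for a local function $u$,
\begin{equation}\label{eq.expected}
\var[P_tu]=C_ut^{-\frac d2}+o(t^{-\frac d2}).
\end{equation}
Bertini and Zegarlinski \cite{BZ} obtained the order $t^{-d/2}$ for symmetric simple
exclusion from a generalized Nash inequality. Janvresse, Landim, Quastel and Yau
\cite{JLQY} proved \eqref{eq.expected} for the zero-range process by an entropy method.
With that method, Cancrini, Cesi and Roberto \cite{CCR} reached the bound
$t^{-d/2+\varepsilon}$ for Kawasaki dynamics under a mixing condition.

For non-gradient exclusion with Bernoulli reversible measures, \eqref{eq.expected} is a
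theorem of Gu and Yang \cite{GY}, who also gained a power of $t$ in the remainder. It has
since been applied to additive functionals in \cite{GYZ}. Their proof constructs an
auxiliary exclusion process with the same diffusion matrix, analyzes it through \cite{BZ},
compares the two semigroups by a two-scale expansion, and iterates the estimates of
\cite{JLQY} over a sequence of time scales. The rate of the comparison is imported from the
renormalization theory of Funaki, Gu and Wang \cite{FGW}.

The aim of this paper is a direct proof of their theorem. It has no auxiliary process, Nash
inequality, cutoff estimate or iteration in time, and it assumes no result of \cite{BZ},
\cite{FGW}, \cite{GY} or \cite{JLQY}. Besides the construction of the process, we quote only
the discrete Poincar\'e and Hardy inequalities and the spectral gap of simple exclusion in a
cube.

\subsection{Main result}
We keep the setting of \cite{GY}. Configurations are elements $\eta$ of $\{0,1\}^{\Zd}$, and
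a function is \emph{local} if it depends on finitely many sites. For a nearest-neighbor bond
$b=\{x,y\}$, let $\eta^b$ be $\eta$ with the values at $x$ and $y$ swapped, and put
$\pi_bF(\eta):=F(\eta^b)-F(\eta)$. Translations act by $(\tau_x\eta)_y:=\eta_{x+y}$ and
$\tau_xF:=F\circ\tau_x$. The generator and the semigroup are
\[
\cL:=\sum_b c_b\,\pi_b,\qquad P_t:=e^{t\cL}.
\]

\begin{hypothesis}\label{hyp}
There are $\lambda\geq1$ and an integer $\rr\geq1$ such that the rates $c_{x,y}=c_{y,x}$
satisfy:
\begin{enumerate}
\item $1\leq c_{x,y}\leq\lambda$, and $c_{x,y}$ is a function of $(\eta_z)_{|z-x|\leq\rr}$;
\item $c_{x,y}=\tau_xc_{0,y-x}$;
\item $c_{x,y}$ depends neither on $\eta_x$ nor on $\eta_y$.
\end{enumerate}
\end{hypothesis}

Let $\av{\cdot}_\rho$ be the expectation under the Bernoulli product measure of density
$\rho\in(0,1)$, and let $\chi(\rho):=\rho(1-\rho)$. The \emph{diffusion matrix} is the
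symmetric matrix given by
\begin{equation}\label{eq.defD}
\xi\cdot\DD(\rho)\xi:=\frac1{4\chi(\rho)}\inf_{F\text{ local}}\sum_{|x|=1}
\Big\langle c_{0,x}\Big((\xi\cdot x)(\eta_x-\eta_0)
-\pi_{0,x}\sum_{y\in\Zd}\tau_yF\Big)^2\Big\rangle_\rho .
\end{equation}

\begin{theorem}\label{thm.main}
Under Hypothesis~\ref{hyp}, there is $\delta=\delta(d,\lambda)>0$ with the following
property. For every $\rho\in(0,1)$ and every local function $u$, with
$\tilde u(\rho):=\av{u}_\rho$,
\[
\var_\rho[P_tu]=\frac{\tilde u'(\rho)^2\chi(\rho)}{\sqrt{(8\pi t)^d\det[\DD(\rho)]}}
+o(t^{-\frac{d+\delta}2})\qquad\text{as }t\to\infty .
\]
\end{theorem}

This is \cite[Theorem~1.2]{GY}, except that the exponent there may also depend on $\rr$.

\subsection{Sketch of the proof}
The semigroup commutes with translations, and hence with the projection $\Pi_\kappa$ on
spatial frequencies $|k|\leq\kappa$. For centered $u$ this gives the identity
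\begin{equation}\label{eq.split}
\boxed{\var_\rho[P_tu]=\underbrace{\|P_t\Pi_\kappa u\|^2}_{\text{homogenization}}
+\underbrace{\|(1-\Pi_\kappa)P_tu\|^2}_{\text{regularization}}.}
\end{equation}
We take $\kappa=t^{-1/2+\delta}$. The projection replaces the spatial average of
\cite{JLQY,GY}. From \cite{GY} we also take the observation that any algebraic rate of
homogenization pays for working slightly away from the diffusive scale.

\subsubsection{Localization of the corrector}
In the chaos expansion, \eqref{eq.defD} becomes an elliptic problem on the finite subsets of
$\Zd$ modulo translation, which we call shapes. This is the generalized duality used by
Landim and Yau \cite{LY} and by Bernardin \cite{Ber}. The source of the problem sits on
shapes of bounded diameter. Our main observation is that annuli of shapes satisfy a
Poincar\'e inequality uniformly in the number of points. Widman's hole-filling trick
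\cite{Wid} then localizes the corrector at an algebraic rate. This recovers
\cite[Theorem~1.3]{FGW} at a fixed density, which is all we need. That theorem gives more,
namely one approximation valid for all densities. An estimate of hole-filling type, for
cubes of $\Zd$, is also an ingredient of the renormalization in \cite{GGM,FGW}.

\subsubsection{Homogenization}
At frequency $k$, the density mode plus the localized corrector is an approximate
eigenvector of $-\cL$ with eigenvalue $k\cdot\DD k$. Testing the evolution against it gives
the first term of \eqref{eq.split}. This adapts the Bloch wave method of periodic
homogenization \cite{CV,ZP}. The correction of the density by a local function goes back to
Varadhan \cite{Var}.

\subsubsection{Regularization}
The second term of \eqref{eq.split} is controlled by $P_t(\tau_{e_j}u-u)$. We estimate it
with the idea of \cite{JLQY}: condition on the particle numbers in blocks, and combine the
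spectral gap with entropy dissipation. The change is that we let the number of blocks tend
to infinity at a fixed block size. Only the entropy per unit volume then matters, and one
application of Gronwall's lemma finishes the estimate.

\subsection{Organization of paper}
Section~\ref{sec.pre} states the quoted results and sets up the Fourier transform. The three
ingredients above occupy Sections~\ref{sec.cor}, \ref{sec.hom} and \ref{sec.reg}.
Theorem~\ref{thm.main} is deduced at the beginning of Section~\ref{sec.reg}.

\section{Preliminaries}\label{sec.pre}

\subsection{Notations}
We fix $\rho$ and drop it from the notation. We also fix a real local function $u$.
Subtracting a constant, we assume that $\av u=0$. Constants $C$ may depend on
$d,\lambda,\rr,\rho,u$, while constants $C_d$ depend only on $d$. We write $O(a)$ for a number
or a vector of norm at most $Ca$. Hilbert spaces are complex, with norm $\|\cdot\|$ and inner
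product $(\cdot,\cdot)$ linear in the first variable.

Let $\N:=\{0,1,\dots\}$ and $\Lambda_L:=\{-L,\dots,L\}^d$. The conditional expectation given
$(\eta_x)_{x\in\Lambda_L}$ is denoted by $A_L$. Diameters are measured in the $\ell^\infty$
distance.

\subsection{Classical inputs}
The Dirichlet form, or energy, is
\[
\sE(F,G):=\frac12\sum_b\av{c_b\,\pi_bF\,\overline{\pi_bG}},\qquad\sE(F):=\sE(F,F).
\]
The Markov semigroup $P_t$ is self-adjoint on $L^2$, it commutes with translations, and local
functions are a core for $\cL$; see \cite[Sections~I.3 and~IV.4]{Lig}. Thus every $F$ in the
domain of $\cL$ is a limit of local functions in the norm $\|\cdot\|+\sE(\cdot)^{1/2}$, and
$(-\cL F,G)=\sE(F,G)$ for all $G\in L^2$ of finite energy. The spectral theorem gives
$\sE(P_sF)\leq s^{-1}\|F\|^2$ for all $F\in L^2$.

We use three standard inequalities.
\begin{itemize}
\item \emph{Poincar\'e.} On a rectangular lattice box with at most $\ell$ points per side,
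every $f$ of mean zero satisfies
$\sum_x|f(x)|^2\leq\ell^2\sum_{\text{bonds }\{x,y\}}|f(x)-f(y)|^2$.
\item \emph{Hardy.} There is an absolute constant $C_0$ such that every finitely supported
$f$ on $\N^3$ satisfies
\[
\sum_{\nu\in\N^3}\frac{|f(\nu)|^2}{1+|\nu|^2}
\leq C_0\sum_{\nu\in\N^3}\sum_{m=1}^3|f(\nu+e_m)-f(\nu)|^2 .
\]
This is the Hardy inequality on $\Z^3$ (see \cite{RS}) applied to
$f(|x_1|,|x_2|,|x_3|)$.
\item \emph{Spectral gap} \cite{Qua,LuYau}. Under the uniform measure on the configurations
with a given number of particles in a cube of side $\ell$, one has
$\var[F]\leq C_d\ell^2\sum_b\mathbb E[|\pi_bF|^2]$, where $b$ runs over the bonds of the cube.
\end{itemize}

\subsection{Fourier transform in Fock space}
The functions $\psi_Y:=\prod_{y\in Y}\chi^{-1/2}(\eta_y-\rho)$, for finite $Y\subset\Zd$, form
an orthonormal basis of $L^2$, and $\tau_x\psi_Y=\psi_{Y+x}$. We write $F_Y:=\av{F\psi_Y}$.

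A \emph{shape} is a nonempty finite subset of $\Zd$ modulo translation. Let $\cS$ be the set
of shapes and $\bullet$ the one-point shape. Functions on $\cS$ are identified with
translation-invariant functions of sets. With $a(Y)$ the barycenter of $Y$, we define for
centered $F\in L^2$
\[
\hat F(k,Y):=\sum_{x\in\Zd}e^{-\ii k\cdot a(Y+x)}F_{Y+x},\qquad k\in[-\pi,\pi]^d,\ Y\in\cS .
\]
Throughout, $\dd k$ is Lebesgue measure divided by $(2\pi)^d$. Translations act freely on
nonempty finite sets. Hence, by Parseval's identity, $F\mapsto\hat F$ is unitary from the
centered functions onto $L^2([-\pi,\pi]^d,\dd k;\ell^2(\cS))$. It turns $\tau_x$ into
multiplication by $e^{-\ii k\cdot x}$. We define $\Pi_\kappa$ as multiplication by
$\one_{\{|k|\leq\kappa\}}$. This projection is a strong limit of linear combinations of
translations, so it commutes with $P_t$.

Let $\cH$ be the Hilbert space of $g=(g_1,\dots,g_d)\in(L^2)^d$ such that $g_j$ does not
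depend on $\eta_0,\eta_{e_j}$. Its orthonormal coordinates are $g(j,Z):=(g_j)_Z$, for finite
$Z\subset\Zd\setminus\{0,e_j\}$. We call $(j,Z)$ a \emph{jump}, with \emph{ends}
\[
Y=Z\cup\{0\},\qquad Y'=Z\cup\{e_j\}.
\]
A move of one point of a shape to a vacant neighboring site is, up to translation and
reversal, exactly one jump. For a function $h$ on $\cS$, we set
\[
\nabla^kh(j,Z):=e^{\ii k\cdot a(Y')}h(Y')-e^{\ii k\cdot a(Y)}h(Y),\qquad\nabla:=\nabla^0 .
\]
The coordinates with $Z=\emptyset$ correspond to the constants $\mathbb C^d\subset\cH$. In
particular $\av{\nabla h}=0$. The projection $A_L$ acts on $\cH$ by keeping the coordinates
with $Z\subset\Lambda_L$. Finally, let $(cg)_j:=c_{0,e_j}g_j$. By Hypothesis~\ref{hyp}, $c$ is
a self-adjoint operator on $\cH$, and
\begin{equation}\label{eq.c}
1\leq c\leq\lambda,\qquad cA_L=A_Lc\quad\text{for }L\geq\rr .
\end{equation}

\begin{lemma}\label{lem.dict}
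A centered $F\in L^2$ has finite energy if and only if
$\int\|\nabla^k\hat F(k)\|^2\,\dd k<\infty$. For two such functions,
\begin{equation}\label{eq.energy}
\sE(F,G)=\int\big(\nabla^k\hat F(k),c\,\nabla^k\hat G(k)\big)\,\dd k .
\end{equation}
Moreover, with $h$ ranging over the finitely supported functions on $\cS$,
\begin{equation}\label{eq.cell}
\xi\cdot\DD\xi=\inf_h\big(\xi+\nabla h,c(\xi+\nabla h)\big)\geq|\xi|^2,
\end{equation}
and the mass of $u$ is
\begin{equation}\label{eq.mass}
\mm:=\hat u(0,\bullet)=\sqrt\chi\,\tilde u'(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Define $\partial F\in\cH$ by $\partial F(j,Z):=F_{Y'}-F_Y$. Checking on the basis, we find
\[
\pi_{0,e_j}F=\frac{\eta_0-\eta_{e_j}}{\sqrt\chi}\,(\partial F)_j,\qquad
\sum_{x\in\Zd}e^{-\ii k\cdot x}\,\partial\tau_{-x}F=\nabla^k\hat F(k),
\]
where the second identity holds coordinate by coordinate. Since
$\av{(\eta_0-\eta_{e_j})^2}=2\chi$, the first identity gives
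$\sE(F,G)=\sum_x(\partial\tau_{-x}F,c\,\partial\tau_{-x}G)$. Parseval's identity then proves
the first assertion and \eqref{eq.energy}.

In \eqref{eq.defD} we may take $F$ centered. The terms $x=e_j$ and $x=-e_j$ agree by
translation invariance. By the two identities at $k=0$, each of them equals
$2\chi\av{c_{0,e_j}(\xi_j+(\nabla h)_j)^2}$ with $h=\chi^{-1/2}\hat F(0)$. Every real finitely
supported $h$ arises in this way, and an imaginary part can only increase the functional.
This proves the equality in \eqref{eq.cell}. The inequality follows from $c\geq1$ and
$\av{\nabla h}=0$.

For \eqref{eq.mass}, differentiate
$\tilde u(\rho')=\sum_Yu_Y\big((\rho'-\rho)/\sqrt{\chi(\rho)}\big)^{|Y|}$ at $\rho'=\rho$.
\end{proof}

\subsection{Stretching of shapes}
List the points of a shape in lexicographic order, $y_1<\dots<y_n$, comparing first
coordinates first. The increments $z_m:=y_{m+1}-y_m$ identify the $n$-point shapes with
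$(\Zd_>)^{n-1}$, where $\Zd_>:=\{z\in\Zd:z>0\}$. The set $\Zd_>$ is a disjoint union of
half-lines $z+\N e_1$.

For $1\leq m<n$, let $T_m$ add $e_1$ to $z_m$. Equivalently, $T_m$ shifts $y_1,\dots,y_m$ by
$-e_1$. These maps are injective and commute. Each raises the width of the shape in the
direction $e_1$ by one and leaves the other widths unchanged.

Call a jump \emph{$R$-far} if both its ends have diameter at least $R$. Let $\En_R(h)$ be the
sum of $|\nabla h|^2$ over the $R$-far jumps, so that $\En_0(h)=\|\nabla h\|^2$. With $T_0$ the
identity, $T_mY$ and $T_{m-1}Y$ are the ends of a jump, and for fixed $m$ this jump
determines $Y$. It is $R$-far if $\diam Y\geq R$. The triangle inequality therefore gives
\begin{equation}\label{eq.stretch}
\sum_{Y\in\cS:\ |Y|>m,\ \diam Y\geq R}|h(T_mY)-h(Y)|^2\leq m^2\,\En_R(h).
\end{equation}

A first consequence is the one-dimensional Agmon inequality along the orbits of $T_1$.

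\begin{lemma}\label{lem.agmon}
For every finitely supported $h$ on $\cS$ and every integer $R\geq1$,
\[
\|h\|_{(R)}^2:=\sum_{Y\in\cS:\ 0<\diam Y\leq R}|h(Y)|^2\leq2(R+1)\,\|h\|\,\|\nabla h\| .
\]
\end{lemma}

\begin{proof}
If $|Y|\geq2$, then
$|h(Y)|^2\leq\sum_{l\geq0}\big||h(T_1^{l+1}Y)|^2-|h(T_1^lY)|^2\big|$. A given shape equals
$T_1^lY$ for at most $R+1$ pairs $(l,Y)$ with $\diam Y\leq R$, because the pair is determined
by $z_1(Y)\cdot e_1\in\{0,\dots,R\}$. Hence
\[
\|h\|_{(R)}^2\leq(R+1)\sum_{|Y|\geq2}|h(T_1Y)-h(Y)|\,\big(|h(T_1Y)|+|h(Y)|\big).
\]
The Cauchy--Schwarz inequality and \eqref{eq.stretch} with $R=0$ finish the proof.
\end{proof}

\section{Localization of the corrector}\label{sec.cor}

Let $\cP$ be the closure in $\cH$ of the gradients $\nabla h$ of finitely supported
functions. Its elements are centered. For $\xi\in\R^d$, the functional in \eqref{eq.cell} has
a unique minimizer $g_\xi$ in $\cP$, characterized by
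\begin{equation}\label{eq.EL}
c(\xi+g_\xi)\perp\cP .
\end{equation}
It is real and linear in $\xi$. Polarization and \eqref{eq.EL} give
$\xi'\cdot\DD\xi=(\xi',c(\xi+g_\xi))$. Thus the \emph{centered flux} satisfies
\begin{equation}\label{eq.flux}
q_\xi:=c(\xi+g_\xi)-\DD\xi,\qquad\av{q_\xi}=0,\qquad q_\xi\perp\cP .
\end{equation}
By linearity, $\|g_\xi\|+\|q_\xi\|\leq C|\xi|$. This section proves that both fields are
almost local.

\begin{proposition}\label{prop.cor}
There is $\alpha=\alpha(d,\lambda)\in(0,\frac12]$ such that, for every integer $R\geq1$, one
can find functions $\phi_\xi$ on $\cS$, linear in $\xi$ and supported in $\{0<\diam<R\}$,
with
\[
\|g_\xi-\nabla\phi_\xi\|+\|q_\xi-A_Rq_\xi\|\leq CR^{-\alpha}|\xi|,\qquad
\|\phi_\xi\|\leq CR|\xi| .
\]
\end{proposition}

We will use the following remark twice. If $\phi$ is supported in $\{0<\diam<R\}$, then for
every $k$
\begin{equation}\label{eq.support}
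\nabla^k\phi(j,Z)=0\quad\text{unless }\emptyset\neq Z\subset\Lambda_R .
\end{equation}
Indeed, each end of the jump consists of $Z$ and one point of $\Lambda_1$.

\subsection{Poincar\'e inequality on annuli}
The constant below does not depend on the number of points, because the proof never changes
more than three increments.

\begin{lemma}\label{lem.annulus}
For every finitely supported $h$ on $\cS$ and every integer $R\geq1$, there are numbers
$(\mu_n)_{n\geq2}$ such that
\[
\sum_{Y\in\cS:\ R\leq\diam Y\leq2R}|h(Y)-\mu_{|Y|}|^2\leq C_dR^2\,\En_R(h).
\]
\end{lemma}

\begin{proof}
Jumps preserve the number of points, so we work with the $n$-point shapes for one $n\geq2$
and sum over $n$ at the end.

\textit{Step~1: separation of the points.}
Let $p:=\min\{n-1,3\}$ and $\Theta:=(T_1\cdots T_p)^R$. Each of the $pR$ factors of $\Theta$
maps $\{\diam\geq R\}$ injectively into itself. By \eqref{eq.stretch} and the triangle
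inequality,
\[
\sum_{\diam Y\geq R}|h(\Theta Y)-h(Y)|^2\leq(9R)^2\,\En_R(h).
\]
It therefore suffices to find $\mu_n$ such that
\begin{equation}\label{eq.goal}
\sum_{\diam Y\leq2R}|h(\Theta Y)-\mu_n|^2\leq C_dR^2\,\En_R(h).
\end{equation}

\textit{Step~2: the case $n\leq3$.}
If $\diam Y\leq2R$, the increments of $\Theta Y$ lie in the lattice box
\[
\big(\{R,\dots,3R\}\times\{-2R,\dots,2R\}^{d-1}\big)^{n-1}\subset(\Zd_>)^{n-1}.
\]
All shapes in this box have diameter at least $R$. Since $n\leq3$, changing one increment by
a unit vector moves only the first or only the last point. Distinct bonds of the box thus
correspond to distinct $R$-far jumps. The Poincar\'e inequality gives \eqref{eq.goal}, with
$\mu_n$ the mean of $h$ over the box.

\textit{Step~3: the case $n\geq4$.}
Write $T^\nu:=T_1^{\nu_1}T_2^{\nu_2}T_3^{\nu_3}$. The set $(\Zd_>)^{n-1}$ is a disjoint union
of orthants $\{T^\nu Y_0:\nu\in\N^3\}$, and $\diam(T^\nu Y_0)\geq|\nu|$. Apply the Hardy
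inequality to $\nu\mapsto h(\Theta T^\nu Y_0)$ and sum over the orthants. This yields
\[
\sum_{\diam Y\leq2R}|h(\Theta Y)|^2
\leq C_0(1+4R^2)\sum_{m=1}^3\sum_Y|h(T_m\Theta Y)-h(\Theta Y)|^2 .
\]
The map $\Theta$ is injective with values in $\{\diam\geq R\}$. Hence \eqref{eq.stretch} gives
\eqref{eq.goal} with $\mu_n=0$.
\end{proof}

\subsection{Truncation and hole filling}
Lemma~\ref{lem.annulus} allows us to truncate a gradient at a cost comparable to its tail.

\begin{lemma}\label{lem.trunc}
There is $K=K(d)\geq1$ such that, for every $g\in\cP$ and every integer $L\geq1$, some $\phi$
supported in $\{0<\diam<6L\}$ satisfies
\[
A_L\nabla\phi=A_Lg,\qquad\|g-\nabla\phi\|\leq K\|g-A_Lg\| .
\]
\end{lemma}

\begin{proof}
Suppose first that $g=\nabla h$ with $h$ finitely supported. Take $R:=3L$, the numbers
$\mu_n$ of Lemma~\ref{lem.annulus}, and $\mu_1:=h(\bullet)$. Define
\[
\phi(Y):=\zeta(Y)\,\big(h(Y)-\mu_{|Y|}\big),\qquad
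\zeta(Y):=\min\big\{1,(2-R^{-1}\diam Y)_+\big\}.
\]
A jump changes the diameter by at most one. If it is not $R$-far, then $\zeta=1$ at both
ends, so $\nabla\phi=\nabla h$ on this jump. If it is $R$-far, name its ends $Y_\pm$ so that
$\diam Y_-\leq\diam Y_+$. On this jump,
\[
|\nabla\phi|\leq|\nabla h|
+\frac1R\,|h(Y_+)-\mu_{|Y_+|}|\,\one_{\{R\leq\diam Y_-<\diam Y_+\leq2R\}} .
\]
A move that lowers the diameter must push inward the only point on one face of the bounding
box. Each shape is therefore the end $Y_+$ of at most $2d$ jumps with
$\diam Y_-<\diam Y_+$. Lemma~\ref{lem.annulus} now gives
$\|\nabla h-\nabla\phi\|^2\leq C_d\,\En_R(h)$.

If $Z\subset\Lambda_L$, the ends of $(j,Z)$ have diameter at most $2L<R$, so the jump is not
$R$-far. This shows both $A_L\nabla\phi=A_Lg$ and $\En_R(h)\leq\|g-A_Lg\|^2$.

For general $g\in\cP$, take $\nabla h_i\to g$. The corresponding fields $\nabla\phi_i$ are
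bounded, and they lie in a finite-dimensional space because only finitely many shapes have
diameter less than $6L$. Any limit point has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.cor}]
Write $g:=g_\xi$ and denote its tail by $g^L:=g-A_Lg$. For $L\geq\rr$, take $\phi$ from
Lemma~\ref{lem.trunc}. The field $g-\nabla\phi$ belongs to $\cP$ and is annihilated by $A_L$.
So \eqref{eq.EL} and \eqref{eq.c} give
\[
0=\big(g-\nabla\phi,c(\xi+g)\big)=(g-\nabla\phi,cg^L)=(g^L-W,cg^L),
\qquad W:=\nabla\phi-A_Lg .
\]
We have $\|W\|\leq(K+1)\|g^L\|$, and $A_{6L}W=W$ by \eqref{eq.support}. Consequently,
\[
\|g^L\|^2\leq(g^L,cg^L)=(W,cA_{6L}g^L)\leq\lambda(K+1)\,\|g^L\|\,\|A_{6L}g^L\| .
\]
Since $\|A_{6L}g^L\|^2=\|g^L\|^2-\|g^{6L}\|^2$, this means that
\[
\|g^{6L}\|^2\leq\Big(1-\frac1{\lambda^2(K+1)^2}\Big)\|g^L\|^2 .
\]
The norm $\|g^L\|$ is nonincreasing in $L$. Iteration thus gives
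$\|g^L\|\leq CL^{-\alpha}|\xi|$ for all $L\geq1$, with some
$\alpha(d,\lambda)\in(0,\frac12]$.

If $R<6\rr$, take $\phi_\xi=0$. Otherwise, obtain $\phi_{e_j}$ from Lemma~\ref{lem.trunc} with
$g=g_{e_j}$ and $L=\lfloor R/6\rfloor$, and extend linearly in $\xi$. The first estimate
follows, since $q_\xi-A_Rq_\xi=c(g_\xi-A_Rg_\xi)$. Finally,
$\|\phi_\xi\|=\|\phi_\xi\|_{(R)}$, so Lemma~\ref{lem.agmon} gives
$\|\phi_\xi\|\leq2(R+1)\|\nabla\phi_\xi\|\leq CR|\xi|$.
\end{proof}

\section{Homogenization of low frequencies}\label{sec.hom}

We now compute the first term of \eqref{eq.split}. Put $\beta:=\alpha/2\leq\frac14$ and
$\sigma_k:=k\cdot\DD k$, and recall the mass $\mm$ from \eqref{eq.mass}.

\begin{proposition}\label{prop.low}
For all $\kappa\in(0,1]$ and $t\geq\kappa^{-2}$,
\[
\|P_t\Pi_\kappa u\|^2=\mm^2\int_{|k|\leq\kappa}e^{-2t\sigma_k}\,\dd k
+O\big(t\kappa^{d+2+\beta}\big).
\]
\end{proposition}

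In this section $|k|\leq\kappa$, and $\phi_k$ is given by Proposition~\ref{prop.cor} with
$R:=\lceil\kappa^{-1/2}\rceil$. The approximate eigenvector is
\begin{equation}\label{eq.v}
v_k:=\one_{\{\bullet\}}+\ii\phi_k=\one_{\{\bullet\}}+O(\kappa^{1/2})\quad\text{in }\ell^2(\cS).
\end{equation}
Test functions are measured in the norm
\[
N(h):=\kappa\|h\|+\|\nabla h\| .
\]

\subsection{An approximate eigenvector}
We first compare $\nabla^k$ with $\nabla$. Let $A_R^\circ g:=A_Rg-\av g$ be the projection of
$\cH$ on the coordinates with $\emptyset\neq Z\subset\Lambda_R$.

\begin{lemma}\label{lem.twist}
For every finitely supported $h$ on $\cS$,
\[
\big|\,\|\nabla^kh\|-\|\nabla h\|\,\big|\leq\kappa\|h\|,\qquad
\|A_R^\circ(\nabla^kh-\nabla h)\|\leq C\kappa^{1/4}N(h).
\]
\end{lemma}

\begin{proof}
If the ends of $(j,Z)$ have $n$ points, then $a(Y')-a(Y)=e_j/n$. Hence
\[
\nabla^kh(j,Z)=e^{\ii k\cdot a(Y)}(\nabla h+\omega)(j,Z),\qquad
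\omega(j,Z):=(e^{\ii k_j/n}-1)\,h(Y').
\]
For fixed $j$, an $n$-point shape is the end $Y'$ of at most $n$ jumps. Thus
$\|\omega\|\leq\kappa\|h\|$, which is the first claim. The same count and
Lemma~\ref{lem.agmon} give
\[
\|A_R^\circ\omega\|\leq\kappa\|h\|_{(2R)}\leq C(\kappa R)^{1/2}N(h).
\]
Also, $|e^{\ii k\cdot a(Y)}-1|\leq C\kappa R$ when $Z\subset\Lambda_R$. The second claim
follows, because $\kappa R\leq2\kappa^{1/2}$.
\end{proof}

\begin{lemma}\label{lem.eigen}
We have $\|\nabla^kv_k\|\leq C\kappa$, and for every finitely supported $h$ on $\cS$,
\[
\big|(\nabla^kh,c\,\nabla^kv_k)-\sigma_k(h,v_k)\big|\leq C\kappa^{1+\beta}N(h).
\]
\end{lemma}

\begin{proof}
The field $\nabla^k\one_{\{\bullet\}}$ is the constant
$(e^{\ii k_j}-1)_j=\ii k+O(\kappa^2)$. Proposition~\ref{prop.cor} gives
$N(\phi_k)\leq C\kappa$. By \eqref{eq.support} and Lemma~\ref{lem.twist},
\[
\nabla^k\phi_k=\nabla\phi_k+O(\kappa^{5/4})=g_k+O(\kappa^{1+\beta}).
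\]
Therefore $\nabla^kv_k=\ii(k+g_k)+O(\kappa^{1+\beta})$. This proves the first claim, and it
shows that
\[
c\,\nabla^kv_k=\ii\DD k+\ii q_k+O(\kappa^{1+\beta}).
\]
We pair these three terms with $\nabla^kh$. The last one contributes
$O(\kappa^{1+\beta}N(h))$, since $\|\nabla^kh\|\leq N(h)$. The first one is constant, so it
only sees $h(\bullet)$. Using \eqref{eq.v},
\[
(\nabla^kh,\ii\DD k)=\big(\sigma_k+O(\kappa^3)\big)h(\bullet)
=\sigma_k(h,v_k)+O\big(\kappa^{3/2}N(h)\big).
\]
For the second one, the two properties of the flux in \eqref{eq.flux} give
\[
(\nabla^kh,q_k)=\big(A_R^\circ(\nabla^kh-\nabla h),q_k\big)
+\big(\nabla^kh-\nabla h,q_k-A_Rq_k\big).
\]
By Lemma~\ref{lem.twist} and Proposition~\ref{prop.cor}, the modulus of this is at most
$C\kappa(\kappa^{1/4}+R^{-\alpha})N(h)\leq C\kappa^{1+\beta}N(h)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.low}}
\begin{proof}
Let $U_s:=P_s\Pi_\kappa u$. Its transform $\hat U_s(k)$ vanishes for $|k|>\kappa$, and all
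integrals in $k$ below are over $\{|k|\leq\kappa\}$.

\textit{Step~1: a priori bound.}
For $s>0$, the function $U_s$ is a limit of centered local functions in the norm
$\|\cdot\|+\sE(\cdot)^{1/2}$. Their transforms are finitely supported on $\cS$. By
\eqref{eq.energy}, along a subsequence and for almost every $k$, they converge to
$\hat U_s(k)$ in the norm $\|h\|+\|\nabla^kh\|$. Hence Lemmas~\ref{lem.agmon},
\ref{lem.twist} and~\ref{lem.eigen} extend to $h=\hat U_s(k)$ for almost every $k$.

Since $u$ is local, $\|\hat u(k)\|\leq C$. It follows that
$\|U_s\|^2\leq\|U_0\|^2\leq C\kappa^d$ and $\sE(U_s)\leq C\kappa^d/s$.
Lemma~\ref{lem.twist} gives $N(h)\leq2\kappa\|h\|+\|\nabla^kh\|$. By \eqref{eq.energy} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq.apriori}
\int N(\hat U_s(k))\,\dd k\leq C\kappa^d(\kappa+s^{-1/2}).
\end{equation}

\textit{Step~2: an almost conserved quantity.}
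For $0\leq s\leq2t$, set
\[
J(s):=\int e^{-(2t-s)\sigma_k}\,(\hat U_s(k),v_k)\,\dd k .
\]
This is the inner product of $U_s$ with the function whose transform is
$\one_{\{|k|\leq\kappa\}}e^{-(2t-s)\sigma_k}v_k$. That function has finite energy, by
Lemmas~\ref{lem.dict} and~\ref{lem.eigen}. So $J$ is continuous, and for $s>0$
\[
J'(s)=\int e^{-(2t-s)\sigma_k}
\Big[\sigma_k(\hat U_s(k),v_k)-\big(\nabla^k\hat U_s(k),c\,\nabla^kv_k\big)\Big]\,\dd k .
\]
Lemma~\ref{lem.eigen}, \eqref{eq.apriori} and the assumption $\kappa\sqrt t\geq1$ yield
\begin{equation}\label{eq.J}
|J(2t)-J(0)|\leq C\kappa^{d+1+\beta}(\kappa t+\sqrt t)\leq Ct\kappa^{d+2+\beta}.
\end{equation}

\textit{Step~3: the two endpoints.}
Since $u$ is local, $\hat u(k,\bullet)=\mm+O(\kappa)$. With \eqref{eq.v}, this gives
\begin{equation}\label{eq.J0}
J(0)=\mm\int e^{-2t\sigma_k}\,\dd k+O(\kappa^{d+1/2}).
\end{equation}
Moreover, $\hat u(k)$ is supported in $\{\diam\leq R_u\}$ for an integer $R_u\geq1$ depending
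only on $u$. For $h=\hat U_{2t}(k)$, we deduce from \eqref{eq.v} and Lemma~\ref{lem.agmon} that
\[
\big|(h,\hat u(k))-\mm(h,v_k)\big|\leq C\big(\kappa^{1/2}\|h\|+\|h\|_{(R_u)}\big)
\leq C\kappa^{-1/2}N(h).
\]
Integrating in $k$ and using \eqref{eq.apriori}, we obtain
\[
\|P_t\Pi_\kappa u\|^2=(U_{2t},U_0)=\mm J(2t)+O(\kappa^{d+1/2}).
\]
We conclude by inserting \eqref{eq.J} and \eqref{eq.J0}, and noting that
$\kappa^{d+1/2}\leq t\kappa^{d+2+\beta}$.
\end{proof}

\section{Regularization via entropy}\label{sec.reg}

It remains to bound the second term of \eqref{eq.split}. We show that a spatial difference
gains almost a full power of $t$.

\begin{proposition}\label{prop.high}
For $1\leq j\leq d$ and $t\geq2$,
\[
\|P_t(\tau_{e_j}u-u)\|^2\leq Ct^{-\frac{d+2}2}(\log t)^{d+3}.
\]
\end{proposition}

Before proving this, we deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\delta:=\beta/(2d+8)$, which depends only on $d$ and $\lambda$. For $t\geq2$, take
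$\kappa:=t^{-1/2+\delta}$ in \eqref{eq.split}. On $[-\pi,\pi]^d$ we have
$\sum_j|e^{-\ii k_j}-1|^2\geq4|k|^2/\pi^2$. Parseval's identity and
Proposition~\ref{prop.high} then give
\[
\|(1-\Pi_\kappa)P_tu\|^2\leq C\kappa^{-2}\sum_{j=1}^d\|P_t(\tau_{e_j}u-u)\|^2
\leq Ct^{-\frac d2-2\delta}(\log t)^{d+3}.
\]
Since $\beta/2=(d+4)\delta$, the error in Proposition~\ref{prop.low} is of order
\[
t\kappa^{d+2+\beta}=t^{-\frac d2-\frac\beta2+(d+2+\beta)\delta}\leq t^{-\frac d2-\delta}.
\]
As $\sigma_k\geq|k|^2$, extending the integral in that proposition to $\R^d$ costs at most
$Ce^{-t^{2\delta}}$. Altogether, by \eqref{eq.mass} and the normalization of $\dd k$,
\[
\var[P_tu]=\mm^2\int_{\R^d}e^{-2t\,k\cdot\DD k}\,\dd k+O(t^{-\frac d2-\delta})
=\frac{\tilde u'(\rho)^2\chi}{\sqrt{(8\pi t)^d\det[\DD]}}+O(t^{-\frac d2-\delta}).
\]
The remainder is $o(t^{-\frac{d+\delta}2})$, as required.
\end{proof}

In the rest of the section, $w:=\tau_{e_j}u-u$.

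\subsection{Entropy estimate}
The next lemma isolates the mechanism of \cite[Section~4]{JLQY}.

\begin{lemma}\label{lem.entropy}
If an event $E$ depends on finitely many sites and has probability $p>0$, then
\[
\int_0^\infty\sum_{x\in\Zd}\mathbb E[\tau_xP_sw\mid E]^2\,\dd s\leq C\log\frac1p .
\]
\end{lemma}

\begin{proof}
On the support of $u$, the shift by $e_j$ agrees with a permutation of a finite cube. Write
this permutation as a product of nearest-neighbor transpositions. Telescoping gives a finite
sum $w=\sum_i\pi_{b_i}u_i$ with local functions $u_i$. For a probability density $f$, the
Cauchy--Schwarz inequality gives $\av{|\pi_bf|}\leq2\|\pi_b\sqrt f\|$. As $\pi_b$ is
symmetric,
\begin{equation}\label{eq.fisher}
\sum_{x\in\Zd}\av{f\,\tau_xw}^2
=\sum_{x\in\Zd}\Big(\sum_i\av{(\pi_{b_i+x}f)\,\tau_xu_i}\Big)^2\leq C\,\sE(\sqrt f).
\end{equation}

Consider the densities $f_s:=\frac12P_s(1+p^{-1}\one_E)$. Since $w$ is centered,
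reversibility gives $\mathbb E[\tau_xP_sw\mid E]=2\av{f_s\,\tau_xw}$. The values of $f_s$ lie
in $[\frac12,\frac1p]$, so $\log f_s$ has finite energy and
\[
\frac{\dd}{\dd s}\av{f_s\log f_s}=-\sE(f_s,\log f_s)\leq-4\,\sE(\sqrt{f_s}).
\]
Here we used $(y-z)(\log y-\log z)\geq4(\sqrt y-\sqrt z)^2$. Because
$0\leq\av{f_s\log f_s}\leq\log\frac1p$, it follows that
$\int_0^\infty\sE(\sqrt{f_s})\,\dd s\leq\frac14\log\frac1p$. Now apply \eqref{eq.fisher}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.high}}
\begin{proof}
Let $y(s):=\|P_sw\|^2$, so that $y'(s)=-2\sE(P_sw)$. Fix an odd integer $\ell\geq3$. Below,
$L$ runs over the integers such that $\ell$ divides $2L+1$.

\textit{Step~1: spectral gap.}
Tile $\Lambda_L$ by $|\Lambda_L|/\ell^d$ cubes of side $\ell$. Let $\mathbf M$ be the vector
of their particle numbers, and let $B_L$ be the conditional expectation given $\mathbf M$.
Given $\mathbf M$, the configurations in the cubes are independent and uniform. The spectral
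gap inequality tensorizes, and $A_L$ commutes with $\pi_b$ for $b\subset\Lambda_L$. Therefore
\[
\|A_LF\|^2=\|A_LF-B_LF\|^2+\|B_LF\|^2\leq C_d\ell^2\,\sE(F)+\|B_LF\|^2 .
\]
Apply this to $F=\tau_xP_sw$ and average over $x\in\Lambda_L$. Whenever
$x+\Lambda_{L'}\subset\Lambda_L$, we have
\[
\|A_{L'}P_sw\|^2\leq\|A_L\tau_xP_sw\|^2\leq y(s).
\]
Letting $L\to\infty$ and then $L'\to\infty$, we see that the average of
$\|A_L\tau_xP_sw\|^2$ tends to $y(s)$. Hence
\begin{equation}\label{eq.ode}
y(s)\leq-C_d\ell^2y'(s)+\vartheta(s),\qquad
\vartheta(s):=\liminf_{L\to\infty}\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}\|B_L\tau_xP_sw\|^2 .
\end{equation}

\textit{Step~2: entropy per unit volume.}
Let $p_M$ be the probability of $\{\mathbf M=M\}$. Apply Lemma~\ref{lem.entropy} to each of
these events and sum with the weights $p_M$. Since $\mathbf M$ takes
$(\ell^d+1)^{|\Lambda_L|/\ell^d}$ values,
\[
\int_0^\infty\sum_{x\in\Lambda_L}\|B_L\tau_xP_sw\|^2\,\dd s
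\leq C\sum_Mp_M\log\frac1{p_M}\leq C\,\frac{|\Lambda_L|}{\ell^d}\log(\ell^d+1).
\]
By Fatou's lemma, $\int_0^\infty\vartheta(s)\,\dd s\leq C\ell^{-d}\log\ell$.

\textit{Step~3: conclusion.}
Gronwall's lemma applied to \eqref{eq.ode} gives
\[
y(t)\leq e^{-t/(C_d\ell^2)}\|w\|^2+C\ell^{-d-2}\log\ell .
\]
Choose for $\ell$ the smallest odd integer that is at least $\max\{3,\sqrt t/\log t\}$. The
first term then decays faster than any power of $t$, and the second is at most
$Ct^{-\frac{d+2}2}(\log t)^{d+3}$.
\end{proof}

\end{document}
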